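# An intrinsic characterisation of the end spaces of infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a space is the end space of a graph if and only if it is ultraparacompact, is countably tight, has a monotonically normal compactification, and is fragmented by a complete metric with a finer topology. These four properties are independent, and unlike the earlier answers to Diestel's 1992 problem they presuppose no tree. In particular, the compact end spaces are exactly the zero-dimensional monotonically normal Eberlein compacta. We also solve the open problem of which subspaces of an end space are end spaces, and show that end spaces are closed under perfect images of covering dimension zero.

## 1. Introduction

All spaces are Hausdorff. An *end space* is a space homeomorphic to the space Ω(G) of ends of some graph G. Diestel [2, Problem 5.1] asked which spaces are end spaces.

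### Previous results

Kurkofka, Melcher and Pitz [10] proved that end spaces are hereditarily ultraparacompact. Kurkofka and Pitz [11] showed that they are exactly the ray spaces of special order trees. Three answers to Diestel's problem have been derived from this representation.

* Pitz [15]: X is an end space if and only if it has a nested, noetherian, σ-disjoint, hereditarily complete clopen subbase.
* Aurichi, Boska, Giacopello and Magalhães Júnior [1] replaced hereditary completeness in this criterion by a winning condition in a game.
* Duzi, Fernandes and Magalhães Júnior [3]: X is an end space if and only if a certain transfinite game on X has a winning strategy whose associated tree is special.

Each criterion has a special tree in its hypothesis, since a nested, noetherian, σ-disjoint family containing X is a special tree under reverse inclusion. Several standard topological properties are known to be necessary. For example, end spaces are monotonically normal and Baire, and compact end spaces are Eberlein [15]. To my knowledge, no list of standard properties was known to characterise end spaces, even in the compact case.

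A related open problem [1, Question 4.6] asks which subspaces of an end space are end spaces. Known sufficient conditions are being open [10], closed [15], G_δ [1] or scattered [3]. The full answer was known for metrizable end spaces [1] and for subspaces of size less than the continuum [3].

### Definitions

A space X is

* *ultraparacompact* if every open cover is refined by a partition into open sets;
* *countably tight* if every point in the closure of a set lies in the closure of a countable subset of it;
* *monotonically normal* if one can choose open sets μ(x,U) with x ∈ μ(x,U) ⊆ U, for all open U and x ∈ U, so that μ(x,U) ∩ μ(y,V) ≠ ∅ implies x ∈ V or y ∈ U;
* *fragmented* by a metric d [9] if every nonempty subset of X has nonempty relatively open subsets of arbitrarily small d-diameter.

We call X *fragmentable* if some metric fragments it. We call X *completely fragmentable* if it is fragmented by a complete metric whose topology contains that of X.

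A *GO-space* is a subspace of a linearly ordered space. A *perfect map* is a continuous closed surjection with compact fibres. An *Eberlein compactum* is a space homeomorphic to a weakly compact subset of a Banach space.

We need one new notion. For a set S and a family 𝒜, let St(S,𝒜) be the union of S with all members of 𝒜 that meet S. Let F ⊆ X be closed. A family 𝒜 of subsets of X∖F is *null at F* if for every x ∈ F and every neighbourhood W of x there is a neighbourhood V of x with St(V,𝒜) ⊆ W. A *Whitney cover* for F is an open cover of X∖F that is null at F. These are the semi-canonical covers of Hyman [8]. A decreasing sequence of nonempty sets *converges* to x if every neighbourhood of x contains one of the sets.

**Definition.** A *Whitney system* on X assigns to each nonempty closed F and each n ≥ 1 a Whitney cover 𝒜_n(F) for F, with the following property. If closed sets F_1 ⊇ F_2 ⊇ … converge to x, and W is a neighbourhood of x, then finitely many members of ⋃_n 𝒜_n(F_n) cover X∖W.

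In a compact space this last property is automatic.

### New results

**Theorem 1.** The following are equivalent for a space X.

(a) X is an end space.

(b) X is ultraparacompact, completely fragmentable and countably tight, and has a monotonically normal compactification.

(c) X is ultraparacompact, completely fragmentable and countably tight, and is a perfect image of a GO-space.

(d) X is ultraparacompact and completely fragmentable, and has a Whitney system.

Condition (d) refers to no space other than X. The perfect images of GO-spaces were studied by Gruenhage and Lutzer [6]. Section 8 shows that no property in (b) can be omitted.

**Theorem 2.** (i) A compact space is an end space if and only if it is zero-dimensional, monotonically normal and Eberlein.

(ii) A Čech-complete space is an end space if and only if it is ultraparacompact and fragmentable, and every closed set has a Whitney cover.

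A set H ⊆ X is *resolvable*, in the sense of Hausdorff, if every nonempty subset of X has a nonempty relatively open subset contained in H or in X∖H. Open, closed and scattered sets are resolvable. The next theorem therefore contains all the sufficient conditions listed above, and it answers [1, Question 4.6].

**Theorem 3.** (i) A subspace of an end space X is an end space if and only if it is a countable intersection of resolvable subsets of X.

(ii) A space embeds in an end space if and only if it satisfies Theorem 1(b) with the completeness of the metric omitted.

**Theorem 4.** Every perfect image of an end space that has covering dimension zero is an end space. In particular, so is every zero-dimensional continuous image of a compact end space.

The main work is (d) ⇒ (a). We split X transfinitely into clopen sets, and each set carries a finite stack of closed sets and partitions. A priority argument shows that the stacks stabilise along every ray. This identifies the point represented by the ray, and it also makes the tree special.

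## 2. Notation and quoted results

A *tree* is a partial order with a least element in which the predecessors of each node are well-ordered. It is *special* if it is a countable union of antichains. A *path* is a nonempty down-closed chain, and a *ray* is a path without a greatest element. A *top* of a ray R is a node whose set of strict predecessors is R. A ray may have many tops.

The paths of T form a closed subspace Path(T) of 2^T, and the rays form a subspace Ray(T) of Path(T). Write [t] for the clopen set of paths containing t.

We use the following results.

**(Q1)** [11, Theorem 1] The end spaces are exactly the spaces homeomorphic to Ray(T) for a special tree T.

**(Q2)** [10] Every subspace of an end space is ultraparacompact.

**(Q3)** (Rudin [17]) Every compact monotonically normal space is a continuous image of a compact linearly ordered space.

**(Q4)** A weakly compact subset of a Banach space is countably tight (Kaplansky) and is fragmented by the norm (see [13]).

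**(Q5)** (Frolík; see [4, 5.5.9]) Every paracompact Čech-complete space admits a perfect map onto a complete metric space.

We also use the standard facts that monotone normality is hereditary, that perfect maps preserve paracompactness and countable tightness, and that paracompact spaces of covering dimension zero are ultraparacompact. In an ultraparacompact space, clopen subsets are ultraparacompact, and there is a clopen set between any closed set and any open superset of it.

## 3. Necessity

**Proposition 3.1.** Let T be a special tree. Then Path(T) is a monotonically normal Eberlein compactum, and Ray(T) is completely fragmentable.

The statement about Path(T) is known [5, 14, 15]. We include its short proof.

*Proof.* Let t ↦ n(t) index a partition of T into countably many antichains. Give a successor node with immediate predecessor u the new index 2n(u), and give any other node t the new index 2n(t)+1. This partitions T into antichains T_0, T_1, … such that all successors of any one node lie in the same T_n.

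Send a path p to the vector with coordinate 2^{-n} at the node in p ∩ T_n, if there is one, and with coordinate 0 outside p. This embeds Path(T) in the unit ball of c_0(T), where the weak and pointwise topologies agree. So Path(T) is Eberlein.

A path p has a local base of sets B_p = [t_p] ∖ ⋃_{s∈E_p}[s], where t_p ∈ p and E_p is a finite set of nodes whose set of strict predecessors is p. Choose each μ(p,U) of this form. Suppose r ∈ B_p ∩ B_q. Then t_p and t_q are comparable, say t_p ≤ t_q. If q ∉ B_p, then q contains some s ∈ E_p. Since s ∉ r and t_q ∈ r, we have t_q < s. Hence t_q ∈ p ⊆ q, and so p ∈ B_q. This proves monotone normality.

For distinct rays x and y, let d(x,y) = 2^{-n}, where n is least with x ∩ T_n ≠ y ∩ T_n. This is a metric in which each [t] is clopen, so its topology contains that of Ray(T).

Let S ⊆ Ray(T) be nonempty, and fix n. If S meets [t] for some t ∈ T_n, pass to S ∩ [t]; otherwise keep S. In both cases x ∩ T_n is constant on a nonempty relatively open subset of S. Doing this for n = 0, …, N in turn shows that d fragments Ray(T).

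Finally, let (x_i) be d-Cauchy. There is a path p such that, for each n, we have p ∩ T_n = x_i ∩ T_n for all large i. If t ∈ p, then x_i contains a successor of t for all large i. These successors lie in a single T_n, so p contains one of them. Thus p is a ray, and d(x_i,p) → 0. ∎

## 4. Tools

### Rank functions and gauges

A *rank function* on X is an ordinal-valued map ρ such that {ρ ≤ α} is open for every α. Then each set {ρ ≥ α} is closed.

A family ℰ *exhausts* X if every nonempty subset of X has a nonempty relatively open subset belonging to ℰ. In that case there is a rank function whose nonempty level sets belong to ℰ. To see this, recursively choose a nonempty relatively open subset D_α ∈ ℰ of X ∖ ⋃_{β<α} D_β, and put ρ = α on D_α. This device is standard [12, 16].

A *gauge* is a sequence (ρ_n)_{n≥1} of rank functions. A *thread* is a decreasing sequence of nonempty closed sets F_n such that ρ_n is constant on F_n. A gauge is *fine* if every thread with nonempty intersection converges, and *complete* if every thread converges. If a thread converges to x, its intersection is {x}.

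**Lemma 4.1.** If X is fragmented by a metric d whose topology contains that of X, then X has a fine gauge. If d is also complete, then X has a complete gauge.

*Proof.* Choose ρ_n with level sets of d-diameter at most 1/n. A thread converges in d, and hence in X, to any point of its intersection. Its members are d-closed, so the intersection is nonempty if d is complete. ∎

**Lemma 4.2.** Let X be ultraparacompact, B clopen, F closed and ρ a rank function. Then B has a partition into clopen sets Q such that either Q ∩ F = ∅ or ρ attains a maximum on Q ∩ F.

*Proof.* Use induction on α = sup ρ(B ∩ F). If B ∩ F is empty or the supremum is attained, there is nothing to do. Otherwise B is covered by X∖F and the open sets {ρ ≤ β} with β < α. Refine this cover to a clopen partition of B, and apply the induction hypothesis to the parts that meet F. ∎

### Null families

Write St^i(S,𝒜) for the i-fold iterated star. Nullity at F is clearly preserved under finite unions of families, under shrinking the members, and under replacing F by a closed subset.

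**Lemma 4.3.** Let 𝒜 and ℬ be null at F.

1. The closure of each member of 𝒜 misses F.
2. The family {St(A,ℬ) : A ∈ 𝒜} is null at F.
3. For each i, the family {St^i({p},ℬ) : p ∈ X∖F} is null at F.

*Proof.* (1) Let a ∈ A ∈ 𝒜 and x ∈ F. A neighbourhood V of x with St(V,𝒜) ⊆ X∖{a} misses A.

(2) Given a neighbourhood W of x ∈ F, choose neighbourhoods V_1, V_2, V_3 of x with

St(V_1,ℬ) ⊆ W, St(V_2,𝒜) ⊆ V_1, St(V_3,ℬ) ⊆ V_2.

If St(A,ℬ) meets V_3, then A meets V_2. Hence A ⊆ V_1 and St(A,ℬ) ⊆ W.

(3) The family of singletons of X∖F is null at F. Apply (2) repeatedly. ∎

**Lemma 4.4.** If X is ultraparacompact and F has a Whitney cover 𝒜, then X∖F has a partition into clopen subsets of X that is null at F.

*Proof.* For p ∉ F and i ≥ 1, let S_i = St^i({p},𝒜). This set is open. Its closure misses F by Lemma 4.3, and therefore lies in S_{i+1}. Choose clopen sets C_i with S_i ⊆ C_i ⊆ S_{i+1}. Then C_1 and the differences C_{i+1}∖C_i split ⋃_i S_i into clopen sets.

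As p varies, the sets ⋃_i S_i are the classes of an equivalence relation on X∖F. So X∖F has a partition into clopen subsets of X. Split each part further to refine 𝒜. ∎

## 5. Constructing Whitney systems

**Proposition 5.1.** Every countably tight perfect image X of a GO-space has a Whitney system.

*Proof.* Let f: Y → X be perfect, with Y a GO-space. Regard Y as a dense subspace of a compact linearly ordered space L. Since f is closed, every neighbourhood of a fibre f^{-1}(x) contains f^{-1}(V) for some neighbourhood V of x.

Fix a nonempty closed F ⊆ X. Let C be the closure of f^{-1}(F) in L, so that C ∩ Y = f^{-1}(F). In each convex component I of L∖C choose a point c, and consider I^+ = {y ∈ I : y ≥ c}.

* If I^+ has no maximum and has countable cofinality, choose a cofinal sequence c = c_0 < c_1 < …, and call the intervals [c_i,c_{i+1}] *pieces*.
* Otherwise call I^+ itself a piece.

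Treat {y ∈ I : y ≤ c} symmetrically. The pieces form a locally finite cover of L∖C by relatively closed sets. They have two further properties.

*(A) The closure in L of any piece misses f^{-1}(F).*

By symmetry, we need only consider a piece I^+ = [c,b) of uncountable cofinality. Suppose b ∈ f^{-1}(F). As Y is dense, f(b) lies in the closure of f([c,b) ∩ Y). By countable tightness, it lies in the closure of f([c,c′] ∩ Y) for some c′ < b. But this set is closed and misses F, a contradiction.

*(B) Only finitely many pieces meet both of two given disjoint closed subsets of L.*

Distinct pieces are convex and share at most an endpoint. So infinitely many such pieces would include a monotone sequence of pieces. Choosing a point of each closed set in each of these pieces would give two sequences with the same limit, which is impossible.

Let 𝒟 = {f(J ∩ Y) : J a piece}. This is a cover of X∖F. Given x ∈ X and an open neighbourhood W of x, fix open sets O and O′ of L, independently of F, with

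f^{-1}(x) ⊆ O′ ⊆ cl O′ ⊆ O and O ∩ Y = f^{-1}(W).

Suppose x ∈ F. Remove from O′ the closures of the pieces that meet both cl O′ and L∖O. By (A) and (B), what remains is an open neighbourhood O″ of f^{-1}(x). Every piece meeting O″ lies in O. So if V is a neighbourhood of x with f^{-1}(V) ⊆ O″, then St(V,𝒟) ⊆ W. Thus 𝒟 is null at F.

For z ∉ F, the union of the pieces meeting f^{-1}(z) is a neighbourhood of f^{-1}(z). Hence St({z},𝒟) is a neighbourhood of z. Define, for every n,

𝒜_n(F) = { int St(D,𝒟) : D ∈ 𝒟 }.

Since D ⊆ int St(D,𝒟), Lemma 4.3 shows that this is a Whitney cover for F.

Now let closed sets F_n converge to x, and take W, O and O′ as above. Some F = F_n satisfies f^{-1}(F) ⊆ O′, and then C ⊆ O. The compact set L∖O is covered by finitely many pieces for this F. Therefore finitely many members of 𝒜_n(F_n) cover X∖W. ∎

## 6. Constructing the tree

**Theorem 6.1.** Let X be a nonempty ultraparacompact space with a Whitney system and a fine gauge. Then X embeds in Ray(T) for some special tree T. If the gauge is complete, the embedding is onto.

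Throughout this section, fix the Whitney system (𝒜_n(F)), the gauge (ρ_n), and a well-ordering of X. Given a family 𝒫, a set is *𝒫-saturated* if it contains every member of 𝒫 that it meets.

### 6.1 Stacks and labels

A *stack* is a finite or infinite sequence of quadruples (U_j, F_j, 𝒬_j, 𝒫_j), j = 0, 1, …, which starts with (X, X, ∅, ∅) and satisfies the following for j ≥ 1.

**(S1)** U_j is a clopen, 𝒫_{j−1}-saturated subset of U_{j−1} that meets F_{j−1}.

**(S2)** ρ_j attains a maximum on U_j ∩ F_{j−1}, and F_j is the set of points of U_j ∩ F_{j−1} where it does so. In particular, F_j is nonempty and closed.

**(S3)** 𝒬_j is a partition of U_j∖F_j into 𝒫_{j−1}-saturated clopen subsets of X, and is null at F_j.

**(S4)** Put ℬ_j = ⋃_{1≤i≤j} (𝒜_i(F_i) ∪ 𝒬_i). For Q ∈ 𝒬_j, let g_j(Q) be the least point of St^j(Q,ℬ_j) in the fixed well-ordering. Then 𝒫_j is obtained from 𝒬_j by merging all members with the same value of g_j.

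The *length* of a finite stack s is its last index, and s|j denotes the initial segment of s with last index j.

**Lemma 6.2.** Every stack has the following properties.

1. For j ≥ 1, the family 𝒫_j is a partition of U_j∖F_j into 𝒫_{j−1}-saturated clopen subsets of X, and is null at F_j.
2. For i ≤ j, each member of 𝒫_i either misses U_j or lies in a member of 𝒫_j. Hence every 𝒫_j-saturated subset of U_j is 𝒫_i-saturated.
3. If the stack is infinite and A ∈ 𝒜_n(F_n), then for all large m the set A ∩ U_m is empty or lies in a single member of 𝒫_m.

*Proof.* (1) The family ℬ_j is null at F_j. If g_j(Q) = p, then p ∉ F_j and Q ⊆ St^{j+1}({p},ℬ_j). So 𝒫_j is null at F_j by Lemma 4.3(3). Its members are open, 𝒫_{j−1}-saturated, and relatively closed in U_j∖F_j. By Lemma 4.3(1) they are closed in X.

(2) A member of 𝒫_{j−1} that meets U_j lies in U_j∖F_j. It therefore meets a member of 𝒫_j, and is contained in that member by (1). The general case follows by induction.

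(3) We may assume A ≠ ∅. Let ℬ = ⋃_j ℬ_j, and let p be the least point of S = ⋃_i St^i(A,ℬ). Then p ∈ St^i(A,ℬ_j) for some i and some j ≥ n. Suppose m > max(i,j) and Q ∈ 𝒬_m meets A. Since A and Q both belong to ℬ_m,

p ∈ St^m(Q,ℬ_m) ⊆ S.

Thus g_m(Q) = p for every such Q. These sets Q cover A ∩ U_m, because A misses F_m. ∎

A *label* is a pair (B,s), where s is a stack of finite length k and B is a clopen, 𝒫_k-saturated subset of U_k that meets F_k. We use two ways of deriving a label from a stack s.

* An *extension* of a stack s of length k is a label (B,s′) where s′ has length k+1, s′|k = s and B = U_{k+1}.
* A *truncation* of a finite or infinite stack s is a label (B, s|l) where s|l is a proper initial segment of s and B misses the set F_{l+1} of s.

Lemma 6.2(2) gives the following fact.

**(T)** Let B be a nonempty clopen 𝒫_n-saturated subset of U_n that misses F_{n+1}. If l is greatest with B ∩ F_l ≠ ∅, then (B, s|l) is a truncation of s.

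### 6.2 The successor step

**Lemma 6.3.** For every label (B,s), the set B has a partition into clopen sets, each of which is the first entry of an extension or a truncation of s.

*Proof.* Let k be the length of s. Choose a point in each member of 𝒫_k. Define σ: B → B by fixing the points of B ∩ F_k and sending every other point to the chosen point of its member of 𝒫_k.

The map σ is locally constant off F_k. It is continuous at points of F_k because σ(V ∩ B) ⊆ St(V,𝒫_k) and 𝒫_k is null at F_k. For every Q ⊆ B, the set σ^{-1}(Q) is 𝒫_k-saturated and satisfies

σ^{-1}(Q) ∩ F_k = Q ∩ F_k and σ^{-1}(Q) ⊆ St(Q,𝒫_k). (∗)

Apply Lemma 4.2 to B, F_k and ρ_{k+1}, and take the nonempty σ-preimages of the parts. These partition B into 𝒫_k-saturated clopen sets. Let B′ be one of them.

If B′ misses F_k, then k ≥ 1, and (T) applies with n = k−1.

Otherwise ρ_{k+1} attains a maximum on B′ ∩ F_k. Put U_{k+1} = B′ and define F_{k+1} by (S2). By Lemma 4.4, the set B′∖F_{k+1} has a clopen partition that is null at F_{k+1}. Let 𝒬_{k+1} consist of the nonempty σ-preimages of its parts. These again partition B′∖F_{k+1}. By (∗) and Lemma 4.3(2), the family 𝒬_{k+1} is null at F_{k+1}. Defining 𝒫_{k+1} by (S4) gives an extension of s. ∎

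### 6.3 The limit step

**Lemma 6.4.** Let s be an infinite stack, and put K = ⋂_n U_n and D = ⋂_n F_n. Then K∖D has a partition 𝒯 into clopen subsets of X with the following properties.

1. Each member of 𝒯 is the first entry of a truncation of s.
2. If D ≠ ∅, then D is a singleton {x}. Moreover, for every neighbourhood W of x there is an m such that finitely many members of 𝒯 cover U_m∖W.

If the gauge is complete, then D ≠ ∅.

*Proof.* By Lemma 6.2(2), each member of any 𝒫_n either lies in K or misses U_m for all large m.

For y ∈ K∖D, let P_n(y) be the member of 𝒫_n containing y if y ∉ F_n, and let P_n(y) = ∅ otherwise. Then

∅ = P_0(y) ⊆ P_1(y) ⊆ P_2(y) ⊆ … ⊆ K∖D.

Write P_∞(y) for the union of this chain. If P_∞(y) meets P_∞(y′), then P_n(y) = P_n(y′) for all large n. So the sets P_∞(y) partition K∖D.

Choose one representative y for each of these sets, and let 𝒯 consist of the nonempty differences P_{n+1}(y)∖P_n(y) for these representatives. Such a difference is a clopen 𝒫_n-saturated subset of U_n that misses F_{n+1}. So (1) follows from (T). Note also that each member of any 𝒫_n that lies in K is covered by finitely many members of 𝒯.

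The sets F_n form a thread, so D ≠ ∅ if the gauge is complete. Now suppose D ≠ ∅. As the gauge is fine, the thread converges to a point x, and D = {x}.

Let W be a neighbourhood of x. By the definition of a Whitney system, finitely many members of ⋃_n 𝒜_n(F_n) cover X∖W. By Lemma 6.2(3), there is an N such that finitely many members of 𝒫_N cover U_N∖W. Each of these either misses U_m for all large m, or lies in K and is covered by finitely many members of 𝒯. This proves (2). ∎

### 6.4 Proof of Theorem 6.1

We construct the levels α < ω_1 of a tree T by recursion, giving each node t a label (X_t,s_t). Let k(t) be the length of s_t.

Say that a ray R *settles* if, for every j, all sufficiently large t ∈ R have k(t) ≥ j and the same initial segment s_t|j. These initial segments then form an infinite stack s_R. Let K_R, D_R and 𝒯_R be the objects that Lemma 6.4 gives for s_R.

The recursion is as follows.

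* The root is labelled by X and the stack of length 0.
* A node t receives one successor for each part of the partition of X_t in Lemma 6.3, with the corresponding label.
* A ray R that settles receives one top for each member of 𝒯_R, labelled by the corresponding truncation of s_R. Other rays receive no tops.

**Claim 1.** *Let t < t′, and suppose k(u) ≥ j whenever t ≤ u < t′. If k(t′) ≥ j, then s_{t′}|j = s_t|j. If k(t′) < j, then X_{t′} misses the set F_j of s_t.*

Use induction on t′. The label of t′ is an extension or truncation of a stack s, namely that of its immediate predecessor or of the ray below it. By induction, s|j = s_t|j. Both assertions now follow from the definitions of extension and truncation.

**Claim 2.** *If R settles, then it has a cofinal sequence (t_n)_{n≥1} such that X_{t_n} is the set U_n of s_R.*

Let t_n be the first node of R from which on k ≥ n. It is not the root. It is not a top either, because the ray below a top settles. So t_n has an immediate predecessor, whose stack has length less than n. The label of t_n must therefore be an extension, and its stack has length n. Claim 1 now gives X_{t_n} = U_n. An upper bound t ∈ R for all the t_n would satisfy k(t) ≥ n for every n, so the sequence is cofinal.

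By Claim 2 and induction, X_{t′} ⊆ X_t whenever t ≤ t′. Moreover, ⋂_{t∈R} X_t = K_R for every ray R that settles. Distinct nodes with the same strict predecessors have disjoint sets, and hence so do all incomparable nodes.

**Claim 3.** *Every ray R settles.*

By Claim 1, it suffices to show for each j that k ≥ j on a final segment of R. This is trivial for j = 0. Suppose that k ≥ j on a final segment R′. Then the stacks of all nodes of R′ share the same set F_j.

Let t ∈ R′ have k(t) = j, and let t^+ be its successor in R. A truncation would give k(t^+) < j, so the label of t^+ is an extension. Thus

α(t) = max ρ_{j+1}(X_{t^+} ∩ F_j)

exists. The set F_{j+1} of s_{t^+} consists of the points where this maximum is attained.

Suppose t′ is the next node of R′ with k(t′) = j. By Claim 1, applied to t^+ < t′ and j+1, the set X_{t′} misses this F_{j+1}. As X_{t′} ⊆ X_{t^+}, it follows that α(t′) < α(t).

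There is no infinite decreasing sequence of ordinals. So only finitely many t ∈ R′ have k(t) = j, and k ≥ j+1 on a final segment of R. This proves the claim.

By Claims 2 and 3, no ray has order type ω_1. Hence the recursion has dealt with every ray of T.

**Claim 4.** *T is special.*

The set {t : k(t) = n} contains no infinite increasing sequence, since the down-closure of such a sequence would be a ray that does not settle. So each node t has only finitely many predecessors u with k(u) = k(t). Classifying the nodes by k(t) and by this finite number partitions T into countably many antichains.

**The embedding.** For x ∈ X, put h(x) = {t ∈ T : x ∈ X_t}. This is a path. It has no greatest element, because the sets of the successors of t partition X_t. Thus h maps X to Ray(T).

We have h(x) = R exactly when x lies in K_R but in no member of 𝒯_R. Therefore h^{-1}(R) = D_R. By Lemma 6.4, the map h is injective, and it is surjective if the gauge is complete. It is continuous because each set h^{-1}([t]) = X_t is clopen.

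Finally, let W be a neighbourhood of x, and let R = h(x). By Lemma 6.4(2) and Claim 2, there are a node t ∈ R and tops u_1, …, u_r of R with

X_t ∖ (X_{u_1} ∪ … ∪ X_{u_r}) ⊆ W.

The left side is the preimage under h of the neighbourhood [t] ∖ ([u_1] ∪ … ∪ [u_r]) of R. So h is an embedding. ∎

## 7. Proofs of the main theorems

The empty space is the end space of a finite graph, so we consider only nonempty spaces.

### Proof of Theorem 1

(a) ⇒ (b). By (Q1), we may assume X = Ray(T) with T special. Then X is ultraparacompact by (Q2). By Proposition 3.1 and (Q4), it is completely fragmentable and countably tight, and its closure in Path(T) is a monotonically normal compactification.

(b) ⇒ (c). By (Q3), the compactification is the image of a compact linearly ordered space under a continuous map f. The restriction f^{-1}(X) → X is perfect.

(c) ⇒ (d). This is Proposition 5.1.

(d) ⇒ (a). Apply Lemma 4.1, Theorem 6.1 and (Q1). ∎

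### Proof of Theorem 2

(i) Necessity follows from (Q1) and Proposition 3.1. Conversely, a zero-dimensional compact space is ultraparacompact. The norm metric on a weakly compact set is complete, and its topology contains the weak topology. So (Q4) supplies the remaining conditions of Theorem 1(b).

(ii) Necessity follows from Theorem 1(d). Conversely, let d fragment X. By (Q5), there is a perfect map p from X onto a complete metric space (M,e). Choose rank functions ρ_n whose level sets have d-diameter at most 1/n and have p-images of e-diameter at most 1/n.

Let (F_n) be a thread. The closed sets p(F_n) have a common point m. The sets F_n ∩ p^{-1}(m) are nonempty and compact, so the thread has nonempty intersection. This intersection has d-diameter 0, so it is a singleton {x}. If an open neighbourhood W of x contained no F_n, then (F_n∖W) would be a thread with empty intersection. Hence the gauge is complete.

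Fix a Whitney cover 𝒜(F) for each nonempty closed F. Obtain 𝒜_n(F) from it by adding the open set

G_n(F) = { z ∈ X : e(p(z), p(F)) > 1/n }.

The closure of this set misses F, so 𝒜_n(F) is still a Whitney cover.

Let closed sets F_n converge to x, and let W be an open neighbourhood of x. Choose N with F_N ⊆ W. Together with W, finitely many members of 𝒜(F_N) cover the compact fibre p^{-1}(p(x)). Since p is closed, they cover the preimage of a ball around p(x). The rest of X lies in G_n(F_n) for large n. So we have a Whitney system, and Theorem 6.1 and (Q1) apply. ∎

### Proof of Theorem 3

(ii) Every subspace of an end space has the stated properties, by Theorem 1 and (Q2). The converse follows from (Q3), Proposition 5.1, Lemma 4.1, Theorem 6.1 and (Q1).

(i) The link between resolvable sets and completeness used here is familiar from descriptive topology; compare [7].

Suppose first that Y = ⋂_{n≥1} H_n, with each H_n resolvable in X. The space Y is ultraparacompact by (Q2). It is countably tight and a perfect image of a GO-space, since both properties pass from X to subspaces. By Proposition 5.1, Theorem 6.1 and (Q1), it remains to find a complete gauge on Y.

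Let d witness that X is completely fragmentable. All closures below are taken in X. Let ℰ_n consist of the subsets of Y whose closure lies in H_n and has d-diameter at most 1/n. We check that ℰ_n exhausts Y.

Let S ⊆ Y be nonempty. There is a clopen O ⊆ X such that O ∩ cl S is nonempty, has d-diameter at most 1/n, and lies in H_n or in X∖H_n. This set meets S ⊆ H_n, so it lies in H_n. Thus O ∩ S is a nonempty member of ℰ_n.

Choose rank functions ρ_n on Y with level sets in ℰ_n. If (F_n) is a thread in Y, then the sets cl F_n converge in d to a point of ⋂_n H_n = Y. So the gauge is complete.

Conversely, suppose Y ⊆ X is an end space, and let e witness that Y is completely fragmentable. Call a set D ⊆ X *n-small* if either D ∩ Y = ∅, or D ∩ Y is dense in D and has e-diameter at most 1/n.

Every nonempty S ⊆ X has a nonempty relatively open n-small subset. If S ∩ Y is not dense in S, take S ∖ cl(S ∩ Y). Otherwise take O ∩ S, where O is open and O ∩ S ∩ Y is nonempty with e-diameter at most 1/n. Hence every subspace of X has a rank function with n-small level sets.

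Start with 𝒟_0 = {X}, and obtain 𝒟_n by splitting each member of 𝒟_{n−1} into such level sets. The points of a nonempty set at which a rank function is minimal form a relatively open subset. By induction on n, every nonempty subset of X therefore has a nonempty relatively open subset inside one member of 𝒟_n. So the union H_n of the members of 𝒟_n that meet Y is resolvable, and it contains Y.

Let x ∈ ⋂_n H_n, with x ∈ D_n ∈ 𝒟_n. The sets D_n ∩ Y are nonempty and decreasing, and their e-diameters tend to 0. They converge in e, and hence in X, to some y ∈ Y. Since x lies in the closure of each of them and X is Hausdorff, x = y. Thus Y = ⋂_n H_n. ∎

### Proof of Theorem 4

Let f: X → Y be perfect, where X is an end space and Y has covering dimension zero. Then Y is ultraparacompact, countably tight and a perfect image of a GO-space. As above, it remains to find a complete gauge on Y. The argument is analogous to the preservation of fragmentability under perfect maps [16].

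Let (ρ_n) be a complete gauge on X, and put r_n = (ρ_1, …, ρ_n). Order these tuples lexicographically. This is a well-ordering in which every set {r_n ≤ a} is open, so we may regard r_n as a rank function. It attains a maximum on each compact fibre. Define

ρ′_n(y) = max r_n(f^{-1}(y)).

Since f is closed, ρ′_n is a rank function on Y.

Let (G_n) be a thread for this gauge, with ρ′_n = a_n on G_n. Then a_n is an initial segment of a_{n+1}. The sets

F_n = f^{-1}(G_n) ∩ {r_n ≥ a_n} = f^{-1}(G_n) ∩ {r_n = a_n}

are closed and decreasing, and f(F_n) = G_n. They form a thread in X, which converges to some x. Hence (G_n) converges to f(x). ∎

## 8. The conditions are independent

Each of the following spaces has exactly three of the four properties in Theorem 1(b). Note that a scattered space is completely fragmentable, by the discrete metric.

* The ordinal space ω_1 fails only ultraparacompactness.
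* The ordinal space ω_1+1 fails only countable tightness.
* The rationals fail only complete fragmentability. They have the other three properties, but they are not Baire and so are not an end space [15].
* Let A be the one-point compactification of an uncountable discrete space. Then A × (ω+1) is a scattered Eberlein compactum. Deleting the point (∞,ω) leaves a non-normal space, so it has no monotonically normal compactification.

Finally, monotone normality of X itself cannot replace that of a compactification. The sequential fan is countable and has just one non-isolated point. It is therefore ultraparacompact, countably tight, completely fragmentable and monotonically normal. It is not metrizable, whereas countable subspaces of Eberlein compacta are. By (Q1) and Proposition 3.1, it does not even embed in an end space.
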